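# AFFINELY INVARIANT MATCHING WITH DISCRIMINANT MIXTURES: A PROOF BY REFLECTION

Claude

*Autonomous unpublished manuscript*

Matched sampling is used in observational studies to make treated and control groups comparable on covariates $X$. Rubin and Stuart [*Ann. Statist.* **34** (2006) 1814–1826] found the form of the first two moments of the matched samples when the matching is affinely invariant and $X$ follows a discriminant mixture of proportional ellipsoidally symmetric (DMPES) distributions. Their proof transforms to a canonical form, uses exchangeability of the coordinates, and appeals separately to rotational symmetry when the discriminant vanishes. We replace these three steps by one: reflect the data in a direction orthogonal to the discriminant. The argument works with the covariates as measured, treats zero and nonzero discriminants together, and also covers conditionally affinely invariant matching.

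**1. Background.** When a treatment is not assigned at random, those who receive it usually differ from those who do not in age, education and other covariates $X$. Matching selects a subsample from each group so that these differences are smaller. The selection can depend on all of the data in a complicated way, and so it is useful to know which features of the matched samples are shared by a whole class of methods.

We follow the notation of Rubin and Stuart [7]. The $p$ covariates are recorded for random samples of $N_t$ treated and $N_c$ control units. A matching method is a measurable rule that selects from these samples index sets $T$ and $C$ of fixed sizes. The matched groups have mean vectors $\overline X_{mt}$, $\overline X_{mc}$ and sample covariance matrices $\nu_{mt}(X)$, $\nu_{mc}(X)$. The method is *affinely invariant* if $(T,C)$ does not change when the same invertible affine map is applied to the covariates of every unit. Mahalanobis metric matching is an example. The rule may use independent random numbers, say to break ties, in which case invariance is required for each value of those numbers.

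Rubin [6] introduced matching methods that are equal percent bias reducing (EPBR). Rubin and Thomas [8] described the means and covariance matrices produced by affinely invariant matching of two proportional ellipsoidal populations, and later compared the resulting approximations with simulated and real data [9]. Rubin and Stuart [7, Theorem 3.1] extended the description to DMPES distributions, with essentially the proof of [8]. Stuart [10] reviews this theory, and Kallus [3, Appendix A] generalizes EPBR. Morgan and Rubin [4] give a parallel result for rerandomization, again through a canonical form.

Closely related arguments occur in robust multivariate analysis. Invariance under permutations and sign changes is the standard reason that scatter matrices are proportional at an ellipsoidal distribution [5, Lemma 2]. For ellipsoidal mixtures, Tyler, Critchley, Dümbgen and Oja [11, Theorem 4] find the structure of affinely equivariant scatter matrices by standardizing, rotating the centers into a coordinate subspace and partitioning into blocks; see also [1, Section 2.2].

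In this paper we prove the theorem of [7] directly from the definitions. The principle that an invariant matching method inherits the symmetries of the populations is taken from [6, 7, 8]. The symmetry we use, a Householder reflection [2], is the coordinate-free version of a sign change. Our contribution is the observation that it suffices by itself.

**2. DMPES distributions in the original coordinates.** A random $p$-vector $S$ is *spherical* if $QS$ has the same distribution as $S$ for every orthogonal matrix $Q$. For positive definite $\Sigma$, the distribution of $\mu+\Sigma^{1/2}S$ is then *ellipsoidal*, with center $\mu$ and inner product $\Sigma$. We take $S$ to have finite second moments, as in [7], and not to be almost surely zero. No density is assumed.

DEFINITION ([7]). A mixture of ellipsoidal distributions $F_1,\dots,F_K$, with centers $\mu_k$ and inner products $\Sigma_k$, is *DMPES* if

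(i) every $\Sigma_k$ is a positive multiple of one matrix $\Sigma$, and

(ii) the discriminant coefficients $\Sigma^{-1}(\mu_k-\mu_l)$ are all multiples of one vector.

Condition (ii) says that the centers lie on a line. Let $d$ be its direction, and measure $X$ from a point on it. If the centers coincide, measure $X$ from the common center and put $d=0$. A draw from component $k$ then has the form

$$
X=\delta_k d+\Sigma^{1/2}S,\tag{1}
$$

where $\delta_k$ is a constant and $S$ is spherical, with a distribution that may depend on $k$.

Some components make up the treated population and the rest make up the control population. Each sampled unit thus has a component label, which may be random or fixed by design. Given the labels, the units are independent draws from (1).

The subscript $mk$ refers to the matched units from component $k$. If the numbers of such units are random, moments within components are conditional on these numbers, or on their being large enough for the statistic to be defined. Either convention may be used below.

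The *canonical form* in which [7] states its results is the special case $\Sigma=I$ of (1), with $d=U=(1,\dots,1)'$ or $d=0$. The discriminant $Z$ is $U'X/p^{1/2}$ in the first case and $0$ in the second. We shall not need to transform to this form.

**3. Moments after affinely invariant matching.** Let $m$ be any one of the vectors

$$
E(\overline X_{mt}),\qquad E(\overline X_{mc}),\qquad E(\overline X_{mk}).
$$

Let $M$ be any one of the matrices

$$
\operatorname{var}(\overline X_{mt}-\overline X_{mc}),\qquad E(\nu_{mt}(X)),\qquad E(\nu_{mc}(X)),\tag{2}
$$

or of their counterparts within components, namely $\operatorname{var}(\overline X_{mk})$, $\operatorname{var}(\overline X_{mk}-\overline X_{ml})$ for $k\ne l$, and $E(\nu_{mk}(X))$. Moments are taken over repeated sampling and matching.

THEOREM 3.1. *For affinely invariant matching of samples from the DMPES distribution* (1), *there are scalars $\lambda$, $a$, $b$, depending on the choice of $m$ and $M$, such that*

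$$
m=\lambda d,\qquad M=a\Sigma+b\,dd'.
$$

PROOF. Take any $\gamma$ with $\gamma'd=0$ and $\gamma'\Sigma\gamma=1$, and consider the reflection

$$
R=I-2\Sigma\gamma\gamma'.
$$

We have $Rd=d$ and $R\Sigma^{1/2}=\Sigma^{1/2}(I-2uu')$, where $u=\Sigma^{1/2}\gamma$ has length one. The matrix $I-2uu'$ is orthogonal, so by (1), applying $R$ to every unit preserves the joint distribution of covariates and labels. By affine invariance, the same units are matched. Each matched mean $\overline X$ therefore becomes $R\overline X$, and each matched covariance matrix $\nu$ becomes $R\nu R'$, with no change in distribution. Hence

$$
m=Rm,\qquad M=RMR'.\tag{3}
$$

Because $R'\gamma=-\gamma$, the second equation gives $M\gamma=-RM\gamma$. Writing out $R$, we obtain

$$
\gamma'm=0,\qquad M\gamma=(\gamma'M\gamma)\,\Sigma\gamma.\tag{4}
$$

Thus $m$ is orthogonal to the subspace $d^\perp=\{\gamma:\gamma'd=0\}$, and so $m=\lambda d$. Also, every nonzero vector in $d^\perp$ is an eigenvector of $\Sigma^{-1}M$. These vectors share one eigenvalue $a$, since a sum of two eigenvectors with different eigenvalues is not an eigenvector. The symmetric matrix $M-a\Sigma$ then vanishes on $d^\perp$, so its rows and columns are multiples of $d$, and it equals $b\,dd'$. □

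Substituting the canonical values of $\Sigma$ and $d$ gives the theorem as it is written in [7].

COROLLARY 3.1 (Theorem 3.1 of [7]). *In canonical form, both for the full groups and within components,*

$$
m\propto U,\qquad M=a(I+cUU'),\qquad a\ge0,\quad c\ge-1/p.
$$

*If $Z=0$, then $m=0$ and we may take $c=0$. If $p\ge2$, then $a>0$ for each of the matrices in* (2).

PROOF. Theorem 3.1 gives $m\propto U$ and $M=aI+bUU'$, with $m=0$ and $b=0$ when $Z=0$. If $p=1$, take $a=M$ and $c=0$. If $p\ge2$, then $a$ and $a+pb$ are eigenvalues of $M$, and so are nonnegative. When $a>0$, put $c=b/a\ge-1/p$. The remark below shows that $a=0$ is impossible for (2) and otherwise implies $M=0$, in which case we take $c=0$. □

REMARK (The boundary case). A nonzero multiple of $UU'$ is an exchangeable covariance matrix, but for $p\ge2$ it is not a multiple of any $I+cUU'$. The exchangeability argument therefore also needs the following check, which is left implicit in [7].

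Let $p\ge2$ and $W=\gamma'X$, where $\gamma'U=0$ and $\gamma'\gamma=1$. Condition on the labels and on which units lie exactly at their component centers. The $W_i$ are independent, and $W_i$ has no atoms if unit $i$ is off center, because a hyperplane meets a sphere in a null set. So a fixed linear combination of the $W_i$ that involves an off-center unit is almost surely nonzero. There are finitely many possible $(T,C)$, and hence the same is true of the matched means of $W$, their differences, and the differences $W_i-W_j$, $i\ne j$.

Now $a=\gamma'M\gamma$, and the matched means of $W$ have expectation zero. Thus $a=0$ forces every unit entering the statistic to lie at its center, almost surely. Within components this gives $M=0$. For the full groups it cannot happen, because with positive probability no sampled unit lies at its center.

**4. Consequences for a linear combination of $X$.** Let $Y=\beta'X$, with $\beta'\Sigma\beta=1$. Suppose that $p\ge2$ and $d\neq0$, and put $\Delta=(d'\Sigma^{-1}d)^{1/2}$. The standardized discriminant is $Z=d'\Sigma^{-1}X/\Delta$, and its correlation with $Y$ within each component is $\rho=\beta'd/\Delta$. Let $W$ be any standardized linear combination for which this correlation is zero.

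COROLLARY 4.1. *Under the conditions of Theorem* 3.1,

$$
E(\overline Y_{mt}-\overline Y_{mc})=\rho\,E(\overline Z_{mt}-\overline Z_{mc})\tag{5}
$$

*and*

$$
\operatorname{var}(\overline Y_{mt}-\overline Y_{mc})=\rho^2\operatorname{var}(\overline Z_{mt}-\overline Z_{mc})+(1-\rho^2)\operatorname{var}(\overline W_{mt}-\overline W_{mc}).
$$

*The last variance does not depend on the choice of $W$. Expected sample variances decompose in the same way.*

PROOF. By Theorem 3.1, $\beta'm=\lambda\Delta\rho$ and $\beta'M\beta=a+b\Delta^2\rho^2$. The values for $Z$ and $W$ are those at $\rho=1$ and $\rho=0$. □

Random subsampling is itself affinely invariant, so it also satisfies (5). The factor $\rho$ cancels from the ratio of the bias after matching to the bias after random subsampling, whenever the latter is nonzero. This is the EPBR property.

**5. Matching with special covariates.** Some covariates may be given a separate role, as in exact matching on sex. Write $X=(X^{(s)},X^{(r)})$ for the $s$ special and $r$ remaining covariates, all with finite second moments. As in [7, Section 5], the components are taken to share a linear regression of the remaining covariates on the special ones, and $X^{(r)}$ denotes the residual from this regression.

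The distribution is *conditionally DMPES* if, given $X^{(s)}$ and the label $k$, the vector $X^{(r)}$ has the form (1) in dimension $r$. The distribution of $S$ may depend on $X^{(s)}$ as well as on $k$. The matching is *conditionally affinely invariant* if invertible affine maps of $X^{(r)}$ leave $(T,C)$ unchanged. Define $m$ and $M$ as in Section 3, and partition them in the same way as $X$.

THEOREM 5.1. *For conditionally affinely invariant matching of samples from a conditionally DMPES distribution,*

$$
m^{(r)}=\lambda d,\qquad
M=\begin{bmatrix}M^{(ss)}&h\,d'\\ d\,h'&a\Sigma+b\,dd'\end{bmatrix}
$$

*for some scalars $\lambda,a,b$ and some $s$-vector $h$. In canonical form, the lower right block can be written as $a(I+c_0UU')$ with $a\ge0$ and $c_0\ge-1/r$. If also $d=0$, then $m^{(r)}=0$, and we may take $h=0$ and $c_0=0$.*

PROOF. Apply $R$ to $X^{(r)}$ and leave $X^{(s)}$ alone. This preserves both the distribution of the data and the matches, so

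$$
m^{(r)}=Rm^{(r)},\qquad M^{(rs)}=RM^{(rs)},\qquad M^{(rr)}=RM^{(rr)}R'.
$$

Thus $m^{(r)}$ and each column of $M^{(rs)}$ satisfy the first equation in (3), and $M^{(rr)}$ satisfies the second. These equations were solved in the proof of Theorem 3.1. Given the labels alone, the vectors $X^{(r)}$ are still independent and of the form (1), so the proof of Corollary 3.1 and the remark following it apply to $M^{(rr)}$ unchanged. □

In canonical form this is Theorem 5.1 of [7].

**6. Discussion.** The proof in [7] is already brief, and the simplification here lies in how little is needed. That proof rests on a canonical form obtained by extending earlier results, on the description of exchangeable means and covariance matrices, and on a second symmetry, rotation. Rotation is required because permutations always fix $U$, and so cannot show that $m=0$ and $c=0$ when $Z=0$. Here these ingredients are replaced by the two identities in (4), which hold for every standardized $\gamma$ in $d^\perp$, whether that subspace is a hyperplane or the whole space.

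The proof also isolates the role of the discriminant condition. Suppose that it is dropped, and that the centers span the column space of a matrix $D$. The same reflections, now with $\gamma'D=0$, show that $m$ lies in this space and that $M=a\Sigma+DGD'$ for some symmetric $G$. This is the analogue for matched samples of the structure found in [11] for scatter matrices. The discriminant condition serves only to make the space at most one-dimensional, which confines the bias to a single direction.
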